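\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}

\title[An elliptic proof of the generalized Penrose inequality]
{A uniformly elliptic equation and the generalized Penrose inequality for umbilic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider asymptotically flat initial data $(M^3,g,\mathbf k)$ of mass $m$ for which the dominant energy condition holds and $\mathbf k$ is a pointwise multiple of $g$. Using a weak theory for a modified inverse mean curvature flow, Dong proved that each component $\Sigma$ of the outermost generalized apparent horizon has area at most $16\pi m^2$, with equality only for Schwarzschild. We give a short proof of this theorem, including its equality case. The flow is replaced by a classical solution of one uniformly elliptic equation, along whose level sets a monotonicity formula holds with no error term. The Riemannian Penrose inequality is not used.
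\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a Riemannian metric with scalar curvature $R$ on a $3$-manifold $M$, and let $\mathbf k$ be a symmetric $2$-tensor. As initial data for the Einstein equations, they have energy and momentum densities given by
\[
16\pi\mu=R+(\tr\mathbf k)^2-|\mathbf k|^2,\qquad
8\pi J=\dv\big(\mathbf k-(\tr\mathbf k)g\big),
\]
and the dominant energy condition is the inequality $\mu\ge|J|$. In this paper $M$ is connected and has nonempty compact boundary. It is the union of a compact set and one end, with coordinates $x$ ranging over the complement of a ball in $\mathbb R^3$, in which
\begin{equation}\label{AF}
|g_{ij}-\delta_{ij}|+|x||\partial g_{ij}|+|x|^2|\partial^2g_{ij}|\le C|x|^{-1},
\qquad |R|\le C|x|^{-4}.
\end{equation}
With $S_r=\{|x|=r\}$, the ADM mass is
\[
m=\frac1{16\pi}\lim_{r\to\infty}\int_{S_r}\sum_{i,j}(g_{ij,j}-g_{jj,i})\frac{x^i}{r}.
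\]

A generalized apparent horizon is a closed $C^2$ surface $N$ that bounds a domain containing the far end and has mean curvature $H=|\tr_N\mathbf k|$ for the normal pointing into that domain. It is outermost if no other generalized apparent horizon encloses it. Eichmair \cite{Eic10} established the existence and $C^{2,\gamma}$ regularity of outermost horizons. Bray and Khuri \cite{BK11} conjectured that their area is at most $16\pi m^2$ under the dominant energy condition. For $\mathbf k=0$ this is the Riemannian Penrose inequality, due to Huisken--Ilmanen \cite{HI01} for one component and to Bray \cite{Bra01} for the total area. For unrestricted $\mathbf k$ it is false, by an example of Carrasco--Mars \cite{CM10}.

We consider umbilic data, $\mathbf k=\frac h2g$ for a function $h$. The horizon equation is then $H=|h|$, and the dominant energy condition reads
\begin{equation}\label{DEC}
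D:=R+\tfrac32h^2-2|\nabla h|\ge0 .
\end{equation}
As in \cite{Don26a}, we say that $(M,g,h)$ is an asymptotically flat triple if \eqref{AF} holds and $|h|+|x||\partial h|\le C|x|^{-2}$. Our purpose is to give a simpler proof of the main theorem of that paper.

\begin{thm}[Dong \cite{Don26a}]\label{thm-main}
Let $(M^3,g,h)$ be a complete, connected, asymptotically flat triple with one end and mass $m$, where $h$ is smooth and satisfies \eqref{DEC}. If $\partial M$ is a compact $C^{2,\gamma}$ outermost generalized apparent horizon, then every connected component $\Sigma$ of $\partial M$ satisfies
\[
m\ge\sqrt{\frac{|\Sigma|}{16\pi}} .
\]
The two sides are equal exactly when $h\equiv0$ and $(M,g)$ is the exterior of the horizon in a spatial Schwarzschild manifold.
\end{thm}

Dong's proof evolves $\Sigma$ with speed $1/(H-|h|)$. It requires weak solutions, an analysis of their jump regions, a limiting argument for each term of a monotonicity formula, smoothing of the initial surface, and additional jumps across the other boundary components. The inequality has since been studied for $2$-convex data in \cite{Don26b,Dol26} and for another special class in \cite{BDKS26}. A proof of the spacetime Penrose inequality for general $\mathbf k$ and weakly trapped boundary is announced in \cite{Ope26}; it solves a coupled elliptic system and then applies the Riemannian inequality. None of these results is used here.

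Our strategy is as follows. Write $q=|\nabla u|$ and $\nu=\nabla u/q$. We solve
\begin{equation}\label{eq}
\Delta u-(1-\alpha)\nabla^2u(\nu,\nu)=\frac{2q^2}{u}+\Big(1+\frac\alpha2\Big)|h|\,q
\tag{$*$}
\end{equation}
with $u=1$ on $\Sigma$. For $\alpha=0$ this says that $2\log u$ is a level-set function for Dong's flow. The point is that a monotonicity formula holds for every \emph{function} $\alpha$ with values in $(0,1]$, because its proof never differentiates $\alpha$. We use this freedom to choose $\alpha=\alpha_\epsilon(q)$ so that \eqref{eq} is uniformly elliptic, also at critical points, and has a divergence structure whose flux approximates area. There is then a $C^2$ solution asymptotic to $\ell|x|$ for some $\ell=\ell_\epsilon>0$. Two applications of the divergence theorem give
\[
|\Sigma|\le\frac{4\pi}{\ell^2}+C\sqrt\epsilon,
\qquad
8\pi m\ell\ge4\pi+\int_M\Big(\frac12Dq+\frac{2|h|q^2}{u}\Big).
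\]
We eliminate $\ell$ and let $\epsilon\to0$, without taking any limit of the solutions or their level sets. The term $|h|q^2/u$ lets the inequality survive a small violation of \eqref{DEC}, and this yields the equality case.

Several ingredients come from earlier work. Integrating the Gauss--Bonnet formula over the level sets of a harmonic function is Stern's method \cite{Ste22}. For $h=0$, our vector field and our treatment of critical points follow Agostiniani, Mantegazza, Mazzieri and Oronzio \cite{AMO24,AMMO25}, who proved the Riemannian inequality for a connected horizon using $p$-harmonic functions. For constant $\alpha$ and $h=0$, equation \eqref{eq} is a form of the $p$-Laplace equation, and its integral identity appears in Hirsch--Miao--Tam \cite{HMT24}. Hirsch \cite{Hir22} extended that identity to a system for general initial data, and \eqref{eq} is modeled on one equation of his system. The quantity $\int(H-|h|)^2$ and the favorable term containing $|h|$ are Dong's. The condition we impose on $\partial M\setminus\Sigma$ is that of Hirsch--Kazaras--Khuri \cite{HKK22}. What we add is the variable coefficient $\alpha_\epsilon$, the resulting area estimate, and the perturbation argument showing that equality forces $h\equiv0$.

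Besides standard elliptic theory and basic facts on sets of finite perimeter, we quote the regularity theorem for the obstacle problem for perimeter, Sard's theorem for Sobolev functions, and the formula for $m$ in terms of the Einstein tensor. The last step of the equality case uses the mass--capacity inequality, a consequence of the positive mass theorem. Each is stated where it is needed.

\textbf{Outline of the paper.} Section~\ref{sect-horizon} draws two consequences from the outermost condition. Section~\ref{sect-classical} solves \eqref{eq}. Section~\ref{sect-mono} proves the two inequalities above, and Section~\ref{sect-proof} deduces Theorem~\ref{thm-main}.

\section{Dominant energy condition and outermost horizons}\label{sect-horizon}

\subsection{Conventions}
Let $(M,g,h)$ be as in Theorem~\ref{thm-main}. By \eqref{AF} and \eqref{DEC} we have $|\nabla h|\le C|x|^{-4}$, and integration from infinity gives
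\begin{equation}\label{h-decay}
|h|+|x||\nabla h|\le C|x|^{-3}.
\end{equation}
\emph{From now on we replace $h$ by $|h|$.} Thus $h$ is nonnegative and Lipschitz, and \eqref{DEC} and \eqref{h-decay} hold almost everywhere.

Fix a smooth function $\rho\ge1$ equal to $|x|$ outside a compact set, and put $M_r=\{\rho\le r\}$. We regard $M$ as a closed domain in a slightly larger smooth Riemannian manifold. The boundary and the perimeter $P(U)$ of a set $U\subset M$ are taken in that manifold, so that $P(M)=|\partial M|$. The unit normal of $\partial M$ pointing into $M$ is denoted by $n$.

A \emph{horizon domain} is a closed $C^2$ domain $U\subset M$ such that $M\setminus U$ is bounded and $H=h$ on $\partial U$ for the normal pointing into $U$. The outermost condition says that $M$ is the only horizon domain.

We use the maximum principle for surfaces in the following form.
\begin{itemize}
\item[(T)] Suppose that two $C^1$ graphs $w_1\ge w_0$ weakly satisfy $H\ge h$ and $H\le h$, respectively, for the upward normal. If they touch, they agree near the point of contact.
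\end{itemize}
Indeed, $w_1-w_0$ is a nonnegative supersolution of a linear elliptic equation in divergence form with bounded coefficients, so the weak Harnack inequality \cite[Theorem 8.18]{GT01} applies.

\subsection{Outward minimizing property}
Let $\hat M$ be $M$ or a connected double cover of $M$. In the second case $\hat M$ has two ends, since the end of $M$ is simply connected. Take $r_0$ so large that $H>h$ on $S_r$ for $r\ge r_0$, and choose a component $E$ of $\{\rho>r_0\}\subset\hat M$. Let $\mathcal U(\hat M)$ be the class of sets of finite perimeter in $\hat M$ that agree with $E$ outside a compact set. On it we consider the $\mu$-bubble functional
\[
\mathcal F(U)=P(U)+\int_{\hat M}(\mathbf 1_U-\mathbf 1_E)\,h .
\]

\begin{lem}\label{lem-bubble}
The functional $\mathcal F$ attains its minimum on $\mathcal U(\hat M)$. Up to a null set, every minimizer is a connected closed $C^2$ domain with $H=h$ on its boundary.
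\end{lem}

\begin{proof}
The unit field $\nabla\rho/|\nabla\rho|$ has divergence greater than $h$ on $\{\rho\ge r_0\}$. By the divergence theorem, the truncation
\begin{equation}\label{trunc}
U\mapsto(U\cap\{\rho\le r_0\})\cup E
\end{equation}
increases neither $P$ nor $\mathcal F$. So a minimizer $U$ exists by compactness in $BV$.

In dimension three, a set that minimizes perimeter plus the integral of a bounded function, subject to a $C^2$ obstacle, has $C^{1,1/2}$ boundary \cite[Theorem 1.3]{HI01}. Away from $\partial\hat M$ the first variation gives $H=h$ on $\partial U$, and Schauder theory gives $C^2$ regularity. Variations that shrink $U$ are allowed everywhere, so $H\ge h$ weakly on all of $\partial U$. By (T), a component of $\partial U$ that meets $\partial\hat M$ is a component of $\partial\hat M$. Finally, $U$ is connected because deleting a bounded component would lower $\mathcal F$.
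\end{proof}

For $\hat M=M$, the outermost condition shows that $M$ is the only minimizer. As $h\ge0$, we recover the following property from \cite{Eic10}:
\begin{equation}\label{outer-min}
P(U)>P(M)\quad\text{for all }U\in\mathcal U(M)\text{ with }\operatorname{Vol}(M\setminus U)>0 .
\end{equation}

\subsection{Topological consequences}
The next lemma is a version of a familiar covering argument; compare \cite[Lemma 4.1]{HI01} and \cite{EGP13}.

\begin{lem}\label{lem-cut}
After $M$ is cut along finitely many (possibly no) closed minimal surfaces on which $h=0$, it is still connected, its boundary is still an outermost horizon, and every closed connected embedded surface in its interior separates it.
\end{lem}

\begin{proof}
Suppose that some closed connected surface does not separate. Its mod $2$ intersection number defines a connected double cover $\mathrm{pr}\colon\hat M\to M$, whose deck transformation $\iota$ exchanges the two ends. Let $U$ minimize $\mathcal F$ on $\mathcal U(\hat M)$. Since
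\[
2P(U\setminus\iota U)=P(U\setminus\iota U)+P(\iota U\setminus U)\le P(U)+P(\iota U)=2P(U)
\]
and $h\ge0$, the set $U\setminus\iota U$ is also a minimizer. We may therefore assume that the domains $U$ and $\iota U$ have disjoint interiors.

A point of $U\cap\iota U$ is interior to $\hat M$, and the two boundaries touch there with opposite normals. For the normal pointing into $U$ their mean curvatures are $h$ and $-h$. By (T), the set $U\cap\iota U$ is a union of common boundary components, on which $H=h=0$. Hence $\mathrm{pr}(U)=(U\cup\iota U)/\iota$ is a horizon domain, and so it equals $M$. As $\hat M$ is connected, $U\cap\iota U$ is nonempty. A component $S$ of its projection is an embedded minimal surface on which $h=0$. It does not separate $M$, because $M\setminus S$ contains the dense connected set $\mathrm{pr}(\operatorname{int}U)$.

Let $M'$ be $M$ cut along $S$. Then $H=h$ on $\partial M'$. By (T), a horizon domain of $M'$ either contains or avoids a collar of each component of $\partial M'$. Its image in $M$ is therefore a horizon domain, hence all of $M$. Thus $\partial M'$ is outermost, and we can repeat the construction. The surfaces removed are disjoint and have connected complement, so they are linearly independent in the finite-dimensional space $H_2(M;\mathbb Z_2)$. The process therefore stops.
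\end{proof}

The next two sections use only the following properties. They do not include the energy condition.

\begin{defn}
A triple $(M,g,h)$ with $C^{2,\gamma}$ boundary is \emph{admissible} if
\begin{itemize}
\item[(i)] $g$ is smooth in the interior, is $C^2$ up to $\partial M$, and satisfies \eqref{AF};
\item[(ii)] $h\ge0$ is Lipschitz and satisfies \eqref{h-decay}, and $H\le h$ on $\partial M$;
\item[(iii)] every closed connected embedded surface in the interior separates $M$.
\end{itemize}
\end{defn}

\section{Classical solutions of the level-set equation}\label{sect-classical}

Let $(M,g,h)$ be admissible, with boundary components $\Sigma,\Sigma_1,\dots,\Sigma_j$.

\subsection{The equation}
For $0<\epsilon<1$ define
\[
a(q)=\epsilon+\frac1{\sqrt{\epsilon^2+q^2}},\qquad \alpha(q)=\frac{(qa(q))'}{a(q)} .
\]
Since $(qa)'=\epsilon+\epsilon^2(\epsilon^2+q^2)^{-3/2}$, we have $\epsilon\le(qa)'\le a\le2/\epsilon$. Hence $\epsilon^2/2\le\alpha\le1$. Moreover,
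\[
(1-\alpha)\,\nu\otimes\nu=a^{-1}(\epsilon^2+q^2)^{-3/2}\,\nabla u\otimes\nabla u
\]
is a smooth function of $\nabla u$. So \eqref{eq} makes sense at critical points and is uniformly elliptic. Its left side equals $a^{-1}\dv(a\nabla u)$, and an equivalent form of the equation is
\begin{equation}\label{eq-div}
\dv\big(u^{-2}a\nabla u\big)=\Big(1+\frac\alpha2\Big)h\,u^{-2}aq .
\tag{$**$}
\end{equation}

We recall the estimate of Ladyzhenskaya and Ural'tseva \cite[Chapter 4]{LU68}; see also \cite{Lie88}. Let $u\in C^2$ satisfy $|\partial_i(\mathcal A^i(x,\partial u))|\le C(1+|\partial u|^2)$. Assume that $\mathcal A(x,\xi)$ is $C^1$, that $\partial_\xi\mathcal A$ is bounded and uniformly positive definite, and that $|\mathcal A|+|\partial_x\mathcal A|\le C(1+|\xi|)$. Then a H\"older norm of $\partial u$ is locally bounded in terms of these constants and a local bound for $|u|$. This holds in the interior, and up to any $C^2$ boundary portion on which $u$ is constant.

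These hypotheses hold for \eqref{eq} multiplied by $a$, whenever $u$ has a positive lower bound. Together with Schauder theory, they give the following for fixed $\epsilon$.
\begin{itemize}
\item[(E)] Local positive upper and lower bounds for a solution of \eqref{eq} imply local $C^{2,\gamma}$ bounds, up to boundary components on which the solution is constant. The bounds are uniform if the right side of \eqref{eq} is multiplied by a constant $\sigma\in[0,1]$.
\end{itemize}
The right side of \eqref{eq} has the form $\langle b,\nabla u\rangle$ with $b$ locally bounded. Solutions therefore obey the strong maximum principle and Hopf's lemma.

\subsection{Existence and asymptotic behavior}

\begin{prop}\label{prop-exist}
For each $\epsilon\in(0,1)$ there is a solution $u\ge1$ of \eqref{eq} in $C^{2,\gamma}_{\rm loc}(M)$ with the following properties.
\begin{itemize}
\item[(a)] $u=1$ on $\Sigma$. On each $\Sigma_i$, $u$ is constant and $\min_{\Sigma_i}\partial_nu=0$. In particular, $\partial_nu\ge0$ on $\partial M$.
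\item[(b)] $C_0^{-1}\rho\le u\le C_0\rho$, with $C_0$ independent of $\epsilon$.
\item[(c)] For some $\ell\in[C_0^{-1},C_0]$, the functions $u_\lambda(y)=u(\lambda y)/\lambda$ converge to $\ell|y|$ in $C^2_{\rm loc}(\mathbb R^3\setminus\{0\})$ as $\lambda\to\infty$.
\end{itemize}
\end{prop}

\begin{proof}
1. We first solve the equation on $M_L$ for large $L$. Given $w\in C^{1,\gamma}(M_L)$, compute $q,\nu,\alpha$ from $w$, and let $c_i(w)$ be the point of $[1,L]$ nearest to $\min_{\Sigma_i}(w+\partial_nw)$. Let $Tw$ be the solution $v$ of the linear problem
\begin{gather*}
\Delta v-(1-\alpha)\nabla^2v(\nu,\nu)=\frac{2q^2}{\max(w,1)}+\Big(1+\frac\alpha2\Big)hq,\\
v|_\Sigma=1,\qquad v|_{\Sigma_i}=c_i(w),\qquad v|_{S_L}=L .
\end{gather*}
By Schauder theory, $T$ is a continuous compact map of $C^{1,\gamma}(M_L)$ to itself. Suppose that $u-1=\sigma(Tu-1)$ with $\sigma\in[0,1]$. On each boundary component $u$ is a constant in $[1,L]$. The maximum principle gives $1\le u\le L$, and then (E) bounds $u$ in $C^{2,\gamma}$. By the Leray--Schauder theorem \cite[Theorem 11.3]{GT01}, $T$ has a fixed point $u$, and this solves \eqref{eq}.

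If $\min_{\Sigma_i}\partial_nu>0$, the definition of $c_i$ forces $u=L$ on $\Sigma_i$, which contradicts $u\le L$. If the minimum is negative, it forces $u=1$ on $\Sigma_i$, which contradicts $u\ge1$. Thus (a) holds.

2. Next we construct barriers. For a number $\alpha\in[0,1]$ and a positive function $\psi$ without critical points, put $\nu=\nabla\psi/|\nabla\psi|$ and
\[
\mathcal L_\alpha\psi=\Delta\psi-(1-\alpha)\nabla^2\psi(\nu,\nu)-\frac{2|\nabla\psi|^2}\psi-\Big(1+\frac\alpha2\Big)h|\nabla\psi| .
\]
This expression is homogeneous of degree one in $\psi$. If $u/\psi$ has an interior local maximum with value $\lambda$, then $\nabla u=\lambda\nabla\psi$ and $\nabla^2u\le\lambda\nabla^2\psi$ at that point. Hence $\mathcal L_\alpha\psi\ge0$ there, for $\alpha=\alpha(|\nabla u|)$. So $u/\psi$ has no interior local maximum if $\mathcal L_\alpha\psi<0$ for all $\alpha\in[0,1]$. In the same way, it has no interior local minimum if $\mathcal L_\alpha\psi>0$ for all $\alpha\in[0,1]$.

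For $\psi_\pm=\rho\pm\rho^{1/2}$, the decay assumptions give
\[
\mathcal L_\alpha\psi_\pm
=\frac{2\psi_\pm'}\rho+\alpha\psi_\pm''-\frac{2(\psi_\pm')^2}{\psi_\pm}+O(\rho^{-2})
=\pm\Big(1-\frac\alpha4\Big)\rho^{-3/2}+O(\rho^{-2}).
\]
Therefore, for a large $r_0$ independent of $\epsilon$ and $L$,
\begin{equation}\label{barrier}
\begin{gathered}
\text{$u/\psi_-$ has no interior local maximum in $\{\rho>r_0\}$,}\\
\text{$u/\psi_+$ has no interior local minimum in $\{\rho>r_0\}$.}
\end{gathered}
\end{equation}

On $M_{2r_0}$ choose a smooth function $\varphi$ without critical points that vanishes on $S_{2r_0}$, is positive elsewhere, and has $\partial_n\varphi>0$ on each $\Sigma_i$. To obtain one, attach a collar along $\Sigma$, take a Morse function with the last three properties, and move its finitely many critical points into the collar by a diffeomorphism supported in the interior. (This device is taken from \cite{FI96}.) Put $\zeta=e^{\Lambda\varphi}-1$. For a large constant $\Lambda$ and all $\alpha\in[0,1]$,
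\begin{align*}
-\zeta^2\mathcal L_\alpha(1/\zeta)
&\ge\Delta\zeta-(1-\alpha)\nabla^2\zeta(\nu,\nu)+2(1-\alpha)\frac{|\nabla\zeta|^2}\zeta\\
&\ge\Lambda e^{\Lambda\varphi}\big((2-\alpha)\Lambda|\nabla\varphi|^2-3|\nabla^2\varphi|\big)>0 .
\end{align*}
Let $L>2r_0$. Then $u\zeta$ has no maximum in the interior of $M_{2r_0}$. It vanishes on $S_{2r_0}$, and $\partial_n(u\zeta)>0$ on each $\Sigma_i$. So its maximum is attained on $\Sigma$, where $u=1$. This bounds $u$ on $M_{r_0}$ independently of $\epsilon$ and $L$. Since $u\ge1$ everywhere and $u=L$ on $S_L$, property (b) on $M_L$ now follows from \eqref{barrier}.

By (E), a subsequence of these solutions converges in $C^2_{\rm loc}(M)$ as $L\to\infty$. The limit satisfies (a), (b) and \eqref{barrier}.

3. Finally we blow down, as one does for $p$-harmonic functions \cite{KV86}. The function $u_\lambda$ solves \eqref{eq} for the metric $g_{ij}(\lambda y)$ and the function $\lambda h(\lambda y)$, with the same $\epsilon$. By (b) and (E), every sequence $\lambda_k\to\infty$ has a subsequence along which $u_{\lambda_k}$ converges in $C^2_{\rm loc}(\mathbb R^3\setminus\{0\})$. The limit $u_\infty$ solves the Euclidean equation with $h=0$.

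Let $\ell=\limsup_{x\to\infty}u/|x|$, and take $\lambda_k=|x_k|$ with $u(x_k)/|x_k|\to\ell$. Then $u_\infty\le\ell|y|$, with equality at a point of the unit sphere. Since $\ell|y|$ solves the same equation, the strong maximum principle applied to the difference gives $u_\infty=\ell|y|$. Thus $u/\psi_+\to\ell$ uniformly on the spheres $S_{\lambda_k}$. Applying \eqref{barrier} between consecutive spheres, we get $\liminf_{x\to\infty}u/|x|\ge\ell$. Hence $u/|x|\to\ell$, and every subsequential limit equals $\ell|y|$. This proves (c).
\end{proof}

\begin{rmk}\label{rmk-uniform}
Step 2 involves only the metric and its first derivatives. So one choice of $r_0,\varphi,\Lambda$, and hence of $C_0$, works for all admissible triples $(M,\phi^4g,h)$ with $|\phi-1|+\rho|\nabla\phi|\le\frac12\rho^{-1}$.
\end{rmk}

\subsection{Connectedness of level sets}
As $u$ is $C^2$, the coefficients and the right side of \eqref{eq} are locally Lipschitz. Hence $u\in W^{3,4}_{\rm loc}$ in the interior \cite[Theorem 9.19]{GT01}. The critical values of a $W^{3,4}_{\rm loc}$ function of three variables form a null set, by De Pascale's extension of Sard's theorem; see \cite{Fig08}. Call $t>1$ \emph{regular} if it is neither a critical value nor a boundary value of $u$. Almost every $t>1$ is regular, and for such $t$ the set $N_t=\{u=t\}$ is a closed $C^2$ surface in the interior.

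\begin{lem}\label{lem-connected}
If $t$ is regular, then $N_t$ is connected.
\end{lem}

\begin{proof}
Suppose that $V$ is a component of $\{u<t\}$ not containing $\Sigma$, or a bounded component of $\{u>t\}$. Then $|u-t|$ attains a positive maximum on $V$. By the strong maximum principle, it does so on some $\Sigma_i$ and at no interior point. As $u$ is constant on $\Sigma_i$, Hopf's lemma gives $\partial_nu\ne0$ at every point of $\Sigma_i$, contrary to (a).

Since $M$ has one end, it follows that $\{u<t\}$ and $\{u>t\}$ are both connected. If $N_t$ had more than one component, none of them would separate $M$.
\end{proof}

\section{Monotonicity formulas}\label{sect-mono}

Let $(M,g,h)$ be admissible, and let $u$ and $\ell$ be given by Proposition~\ref{prop-exist}.

\subsection{The area estimate}
Define
\[
A(g)=\inf_{U\in\mathcal U(M)}P(U)-|\partial M\setminus\Sigma| .
\]
When $\partial M$ is an outermost horizon, \eqref{outer-min} gives $A(g)=|\Sigma|$.

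\begin{prop}\label{prop-area}
We have $A(g)\le4\pi\ell^{-2}+C\sqrt\epsilon$, with $C$ independent of $\epsilon$.
\end{prop}

\begin{proof}
Let $t$ be regular. The right side of \eqref{eq-div} is nonnegative, and $\partial_nu\ge0$ on $\partial M$. Integrating \eqref{eq-div} over $\{t\le u\le t'\}$ and using (c), we obtain
\[
t^{-2}\int_{N_t}aq\le\lim_{t'\to\infty}(t')^{-2}\int_{N_{t'}}aq
=\frac{4\pi}{\ell^2}\,\ell a(\ell)\le\frac{4\pi}{\ell^2}(1+\epsilon\ell).
\]
The choice $U=\{u\ge t\}$ shows that $A(g)\le|N_t|$. Also $aq\ge q/(q+\epsilon)\ge1-\epsilon/q$. Therefore
\[
A(g)\le\frac{4\pi t^2}{\ell^2}(1+\epsilon\ell)+\epsilon\int_{N_t}\frac1q .
\]
Average this over $1<t<1+\sqrt\epsilon$. By the coarea formula,
\[
A(g)\le\frac{4\pi}{\ell^2}(1+\sqrt\epsilon)^2(1+\epsilon\ell)+\sqrt\epsilon\,\operatorname{Vol}\{u\le2\}.
\]
By (b), the numbers $\ell$, $\ell^{-1}$ and $\operatorname{Vol}\{u\le2\}$ are bounded independently of $\epsilon$.
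\end{proof}

\subsection{The mass estimate}
On $\{q>0\}$, let $\II$, $\mathring\II$, $H$ and $\nabla^N$ denote the second fundamental form of the level sets, its trace-free part, its trace, and the tangential gradient. With $G=\Ric-\frac12Rg$, their Gauss curvature is
\begin{equation}\label{gauss}
K=-G(\nu,\nu)+\tfrac14H^2-\tfrac12|\mathring\II|^2 .
\end{equation}
For a $C^2$ surface we take this as the definition of $K$; the Gauss--Bonnet formula then holds by smooth approximation. Put
\[
p=\frac qu,\qquad z=\partial_\nu\log q,\qquad \omega=H-h-2p .
\]
Since $\nabla^2u(\nu,\nu)=qz$ and $\Delta u=q(H+z)$, equation \eqref{eq} says that
\begin{equation}\label{omega}
\omega=\alpha\big(\tfrac12h-z\big).
\end{equation}

\begin{lem}\label{lem-identity}
Almost everywhere on $\{q>0\}$, the vector field $Y=\nabla^Nq+q(p+h-H)\nu$ satisfies
\begin{align*}
\frac{\dv Y}q={}&\frac12\Big(R+\frac32h^2+2\partial_\nu h\Big)+2hp-K\\
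&+\Big(\frac1\alpha-\frac14\Big)\omega^2+\frac12|\mathring\II|^2+|\nabla^N\log q|^2 .
\end{align*}
\end{lem}

\begin{proof}
We have $\nabla_\nu\nu=\nabla^N\log q$, so $Y=q(\nabla_\nu\nu-H\nu)+(p+h)\nabla u$. Commuting derivatives gives $\dv(\nabla_\nu\nu-H\nu)=\Ric(\nu,\nu)+|\II|^2-H^2$. Using \eqref{gauss} and $\partial_\nu p=pz-p^2$, we find
\begin{align*}
q^{-1}\dv\big(q(\nabla_\nu\nu-H\nu)\big)
&=\tfrac12R-K+\tfrac12|\mathring\II|^2+|\nabla^N\log q|^2-\tfrac14H^2-Hz,\\
q^{-1}\dv\big((p+h)\nabla u\big)&=\partial_\nu h+(p+h)(H+z)+pz-p^2 .
\end{align*}
Add these equations. The substitution $H=\omega+h+2p$ gives
\[
-\tfrac14H^2-Hz+(p+h)(H+z)+pz-p^2
=\tfrac34h^2+2hp-\tfrac14\omega^2+\omega\big(\tfrac12h-z\big),
\]
and the last term equals $\omega^2/\alpha$ by \eqref{omega}.
\end{proof}

Let $D$ be the expression in \eqref{DEC}, now of arbitrary sign, and set
\[
Q=\frac12Dq+\frac{2hq^2}u .
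\]
By (c) we have $Q=O(\rho^{-4})$, so $Q$ is integrable. Since $\alpha\le1$, Lemma~\ref{lem-identity} gives
\begin{equation}\label{divY}
\dv Y\ge Q+q\big(\tfrac34\omega^2-K\big).
\end{equation}

\begin{prop}\label{prop-mass}
We have $\displaystyle 8\pi m\ell\ge4\pi+\int_MQ$.
\end{prop}

\begin{proof}
By (c), every large $t$ is regular, and $t^{-1}N_t$ converges in $C^2$ to the sphere $\{|y|=1/\ell\}$ as $t\to\infty$.

1. Fix a large $t$ and let $\Omega=\{u\le t\}$, so that $\partial\Omega=N_t\cup\partial M$. Constants in this step may depend on $u$, $\epsilon$ and $t$. To cut out the critical points, let $\chi=\chi(q)$ be a smooth function that vanishes for $q\le\eta$, equals $1$ for $q\ge2\eta$, and satisfies $0\le\chi'\le2/\eta$. By \eqref{omega} and the bound $\alpha\ge\epsilon^2/2$,
\[
\langle Y,\nabla q\rangle=|\nabla^Nq|^2+q^2\big(\alpha z^2-(p+\tfrac12\alpha h)z\big)\ge-Cq^2 .
\]
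Hence $\dv(\chi Y)\ge\chi\dv Y-C\eta$.

The field $\chi Y$ is continuous on $\Omega$, lies in $W^{1,4}_{\rm loc}$ in the interior, and has bounded divergence by Lemma~\ref{lem-identity}. So the divergence theorem applies to it. At points of $\partial M$ where $q>0$ we have $\nu=n$ by (a), and so $\langle Y,n\rangle=q(p+h-H)\ge0$. For small $\eta$ it follows from \eqref{divY} that
\[
\int_{N_t}\langle Y,\nu\rangle\ge\int_\Omega\chi\,\Big(Q+q\big(\tfrac34\omega^2-K\big)\Big)-C\eta .
\]
By \eqref{gauss} we have $K\le C+\frac14H^2$, and $H-\omega$ is bounded. Thus $\frac34\omega^2-K$ is bounded below, and Fatou's lemma allows us to let $\eta\to0$.

For regular $\tau$, Lemma~\ref{lem-connected} gives $\int_{N_\tau}K\le4\pi$. The coarea formula now yields
\[
\int_{N_t}\langle Y,\nu\rangle\ge\int_\Omega Q+\frac34I(t)-4\pi(t-1),
\qquad I(t):=\int_1^t\!\int_{N_\tau}\omega^2\,d\tau .
\]
In particular $I(t)$ is finite. On $N_t$ we have $\langle Y,\nu\rangle=\frac t4\big(\omega^2-(H-h)^2\big)$. So the last inequality can be written as
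\begin{equation}\label{mono}
B(t)+\frac14\big(tI'(t)-3I(t)\big)\ge4\pi+\int_{\{u\le t\}}Q,
\end{equation}
where
\[
B(t)=t\Big(4\pi-\frac14\int_{N_t}(H-h)^2\Big).
\]

2. We claim that $\limsup_{t\to\infty}B(t)\le8\pi m\ell$. Let $X=x^i\partial_i$. Under \eqref{AF}, the mass is given by
\[
\lim_{r\to\infty}\int_{S_r}G(X,\nu)=-8\pi m,
\]
where $\nu$ is the outward normal \cite[Theorem 1.1]{MT16}. The Bianchi identity gives $\dv(G(X,\cdot))=\langle G,\nabla X\rangle=-\frac12R+O(\rho^{-4})=O(\rho^{-4})$. So the integrals over $N_t$ have the same limit.

The surface $N_t$ is a sphere of area $O(t^2)$. On it $t\nu=\ell X+o(t)$, $G=O(t^{-3})$, $H=O(t^{-1})$ and $h=O(t^{-3})$. By \eqref{gauss} and the Gauss--Bonnet formula,
\[
B(t)\le-t\int_{N_t}G(\nu,\nu)+o(1)=-\ell\int_{N_t}G(X,\nu)+o(1)=8\pi m\ell+o(1).
\]

3. Suppose that the proposition fails. By \eqref{mono} and Step 2, there is $\beta>0$ with $tI'\ge3I+\beta$ for all large $t$. Then $t^{-3}(3I+\beta)$ is positive and nondecreasing, so $I$ grows at least like $t^3$. But $\omega=O(t^{-1})$ on $N_t$ by (c), so $I'(t)=\int_{N_t}\omega^2$ is bounded for large $t$. This is a contradiction.
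\end{proof}

\section{Proof of the main theorem}\label{sect-proof}

Let $(M,g,h)$ and $\Sigma$ be as in Theorem~\ref{thm-main}. The cuts of Lemma~\ref{lem-cut} change neither $m$ nor $\Sigma$, and each of them adds a boundary component. In particular, if the resulting manifold is a Schwarzschild exterior, then no cut was made. We may therefore assume that $(M,g,h)$ is also admissible.

\subsection{Conformal variations}
Given a constant $\kappa$ and a smooth function $f$ with compact support in the interior, let $v$ solve
\begin{equation}\label{v}
\Delta v=f,\qquad v=\kappa\text{ on }\partial M,\qquad v\to0\text{ at infinity}.
\end{equation}
By standard linear theory, $v$ is $C^{2,\gamma}$ up to the boundary, and $|v|+|x||\partial v|+|x|^2|\partial^2v|\le C|x|^{-1}$ on the end. For small $s>0$ put $\phi=1+sv$ and $g_s=\phi^4g$. This metric satisfies \eqref{AF}. Its scalar curvature, boundary mean curvature and mass are
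\begin{equation}\label{conformal}
\begin{gathered}
R_s=\phi^{-4}(R-8sf/\phi),\qquad H_s=\phi^{-2}(H+4s\,\partial_nv/\phi),\\
m_s=m+2s\,c(v),\qquad\text{where }c(v)=-\frac1{4\pi}\lim_{r\to\infty}\int_{S_r}\partial_\nu v .
\end{gathered}
\end{equation}
The next lemma is a first-order form of the area conservation in Bray's conformal flow \cite{Bra01}.

\begin{lem}\label{lem-variation}
As $s\searrow0$, we have $A(g_s)\ge(1+4\kappa s)|\Sigma|-o(s)$.
\end{lem}

\begin{proof}
Let $P_s$ be the perimeter for $g_s$, and choose $U_s\in\mathcal U(M)$ with $P_s(U_s)\le\inf P_s+s^2$. Outside a fixed compact set, the coordinate spheres are mean convex for every $g_s$. By the truncation \eqref{trunc}, we may assume that all the sets $M\setminus U_s$ lie in one compact set.

We have $P(U_s)\le P(M)+O(s)$. Compactness in $BV$, lower semicontinuity and \eqref{outer-min} show that $U_s\to M$ in measure and $P(U_s)\to P(M)$. Lower semicontinuity on an arbitrary open neighborhood of $\partial M$ then shows that the perimeter of $U_s$ outside this neighborhood tends to zero. Hence $\int_{\partial^*U_s}v\to\kappa|\partial M|$, and
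\[
P_s(U_s)=\int_{\partial^*U_s}(1+sv)^4\ge P(U_s)+4s\int_{\partial^*U_s}v\ge(1+4\kappa s)|\partial M|-o(s).
\]
Subtracting $(1+\kappa s)^4|\partial M\setminus\Sigma|$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

1. \emph{The inequality.} For any admissible triple with $D\ge0$, Proposition~\ref{prop-mass} gives $2m\ell\ge1$. Insert this into Proposition~\ref{prop-area} and let $\epsilon\to0$. We obtain
\begin{equation}\label{penrose}
m>0,\qquad A(g)\le16\pi m^2 .
\end{equation}
In our case $A(g)=|\Sigma|$, so the inequality is proved. The Schwarzschild horizon has area $16\pi m^2$. Assume from now on, conversely, that $|\Sigma|=16\pi m^2$.

2. \emph{Equality implies $h\equiv0$.} Let $v_1$ solve \eqref{v} with $f=0$ and $\kappa=1$. Then $0<v_1<1$ in the interior. Suppose that $h\not\equiv0$. Choose $f\not\equiv0$ with $0\le f\le h$, and let $v$ solve \eqref{v} with $\kappa=0$. Then $v\le0$, and Green's identity gives
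\[
4\pi c(v)=-\int_M(1-v_1)f<0 .
\]
On $\partial M$ we have $\phi=1$ and $\partial_nv\le0$, so $H_s\le h$. Thus $(M,g_s,h)$ is admissible. Let $D_s$ be the expression \eqref{DEC} for this triple. Since $\phi\le1$ and $D\ge0$,
\begin{align*}
\phi^4D_s&=R-8sf/\phi+\tfrac32\phi^4h^2-2\phi^2|\nabla h|\\
&\ge-8sf/\phi-\tfrac32(1-\phi^4)h^2\ \ge\ -Cs\,h\rho^{-4}.
\end{align*}
Here and below, constants do not depend on $s$ or $\epsilon$.

Let $u,q,\ell,Q$ now refer to $(M,g_s,h)$. By Remark~\ref{rmk-uniform} we have $u\le C_0\rho$. Minimizing over $q$ gives
\[
Q\ge h\Big(\frac{2q^2}u-Cs\rho^{-4}q\Big)\ge-Cs^2hu\rho^{-8}\ge-Cs^2\rho^{-10}.
\]
So this first-order violation of the energy condition costs only a second-order error: Proposition~\ref{prop-mass} gives $2m_s\ell\ge1-Cs^2$. Using Proposition~\ref{prop-area} and letting $\epsilon\to0$ with $s$ fixed, we get $(1-Cs^2)^2A(g_s)\le16\pi m_s^2$. By Lemma~\ref{lem-variation} and \eqref{conformal},
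\[
|\Sigma|\le16\pi m^2+64\pi m\,c(v)\,s+o(s).
\]
As $m>0$ and $c(v)<0$, this contradicts $|\Sigma|=16\pi m^2$. Hence $h\equiv0$.

3. \emph{The metric is Schwarzschild.} Now $R\ge0$, and $\partial M$ is minimal and therefore smooth. Form $g_s$ with $v=v_1$. By \eqref{conformal} we have $R_s\ge0$ and $H_s\le0$, so \eqref{penrose} applies to $(M,g_s,0)$. With Lemma~\ref{lem-variation} it gives
\[
(1+4s)\,16\pi m^2-o(s)\le16\pi\big(m+2s\,c(v_1)\big)^2 .
\]
Hence $m\le c(v_1)$. The number $c(v_1)=\frac1{4\pi}\int_M|\nabla v_1|^2$ is the capacity of $\partial M$.

Bray's mass--capacity inequality (\cite[Theorem 9]{Bra01}; see also \cite{HM20}) is obtained from the positive mass theorem by doubling. It states that an asymptotically flat $3$-manifold with $R\ge0$ and compact minimal boundary has mass at least the capacity of its boundary, with equality only for the exterior of the horizon in a Schwarzschild manifold. We are in this equality case, and the proof is complete. \qed

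\begin{thebibliography}{AMMO25}

\bibitem[AMMO25]{AMMO25} V.~Agostiniani, C.~Mantegazza, L.~Mazzieri, and F.~Oronzio, \emph{Riemannian Penrose inequality via nonlinear potential theory}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2025).

\bibitem[AMO24]{AMO24} V.~Agostiniani, L.~Mazzieri, and F.~Oronzio, \emph{A Green's function proof of the positive mass theorem}, Comm. Math. Phys. \textbf{405} (2024), Paper No.~54.

\bibitem[BDKS26]{BDKS26} H.~Bray, T.~Dolmen, M.~Khuri, and D.~Schmidt, \emph{Proof of the Penrose conjecture for maximally parameterized initial data sets}, arXiv:2610.20559.

\bibitem[BK11]{BK11} H.~Bray and M.~Khuri, \emph{P.D.E.'s which imply the Penrose conjecture}, Asian J. Math. \textbf{15} (2011), 557--610.

\bibitem[Bra01]{Bra01} H.~Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. \textbf{59} (2001), 177--267.

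\bibitem[CM10]{CM10} A.~Carrasco and M.~Mars, \emph{A counterexample to a recent version of the Penrose conjecture}, Classical Quantum Gravity \textbf{27} (2010), 062001.

\bibitem[Dol26]{Dol26} T.~Dolmen, \emph{The Penrose inequality with charge for $2$-convex initial data sets}, arXiv:2607.29447.

\bibitem[Don26a]{Don26a} C.~Dong, \emph{The $\sigma$-inverse mean curvature flow and the generalized Penrose conjecture}, arXiv:2605.26504.

\bibitem[Don26b]{Don26b} C.~Dong, \emph{The Penrose conjecture for initial data sets satisfying a $2$-convexity condition}, arXiv:2607.20741.

\bibitem[EGP13]{EGP13} M.~Eichmair, G.~Galloway, and D.~Pollack, \emph{Topological censorship from the initial data point of view}, J. Differential Geom. \textbf{95} (2013), 389--405.

\bibitem[Eic10]{Eic10} M.~Eichmair, \emph{Existence, regularity, and properties of generalized apparent horizons}, Comm. Math. Phys. \textbf{294} (2010), 745--760.

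\bibitem[FI96]{FI96} A.~Fursikov and O.~Imanuvilov, \emph{Controllability of evolution equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem[Fig08]{Fig08} A.~Figalli, \emph{A simple proof of the Morse--Sard theorem in Sobolev spaces}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3675--3681.

\bibitem[GT01]{GT01} D.~Gilbarg and N.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[HI01]{HI01} G.~Huisken and T.~Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem[Hir22]{Hir22} S.~Hirsch, \emph{Hawking mass monotonicity for initial data sets}, arXiv:2210.12237.

\bibitem[HKK22]{HKK22} S.~Hirsch, D.~Kazaras, and M.~Khuri, \emph{Spacetime harmonic functions and the mass of $3$-dimensional asymptotically flat initial data for the Einstein equations}, J. Differential Geom. \textbf{122} (2022), 223--258.

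\bibitem[HM20]{HM20} S.~Hirsch and P.~Miao, \emph{A positive mass theorem for manifolds with boundary}, Pacific J. Math. \textbf{306} (2020), 185--201.

\bibitem[HMT24]{HMT24} S.~Hirsch, P.~Miao, and L.-F.~Tam, \emph{Monotone quantities of $p$-harmonic functions and their applications}, Pure Appl. Math. Q. \textbf{20} (2024); arXiv:2211.06939.

\bibitem[KV86]{KV86} S.~Kichenassamy and L.~V\'eron, \emph{Singular solutions of the $p$-Laplace equation}, Math. Ann. \textbf{275} (1986), 599--615.

\bibitem[Lie88]{Lie88} G.~Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{12} (1988), 1203--1219.

\bibitem[LU68]{LU68} O.~Ladyzhenskaya and N.~Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, 1968.

\bibitem[MT16]{MT16} P.~Miao and L.-F.~Tam, \emph{Evaluation of the ADM mass and center of mass via the Ricci tensor}, Proc. Amer. Math. Soc. \textbf{144} (2016), 753--761.

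\bibitem[Ope26]{Ope26} OpenAI, \emph{The spacetime Penrose inequality and enclosing area}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Ste22]{Ste22} D.~Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. \textbf{122} (2022), 259--269.

\end{thebibliography}

\end{document}
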